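\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{{\mathrm e}}
\def\Id{\mathrm{Id}}
\def\Dom{\mathrm{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A direct proof of the explicit formula]{A direct proof of the explicit
formula for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove G\'erard's formula for the $H^2$ solutions of the Benjamin--Ono
equation, on the torus and on the line, without using the Lax equation.
The proof consists of one commutator identity at the initial time and one
$L^2$ energy estimate.
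\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The Benjamin--Ono equation}
Long internal waves in a deep stratified fluid are described by the equation
of Benjamin \cite{B} and Ono \cite{O},
\begin{equation}\label{BO}
\partial_tu=\partial_x(|D|u-u^2)\ ,\qquad D:=-i\partial_x\ .
\end{equation}
The unknown is real valued, and $x$ lies in $\T=\R/2\pi\mathbb Z$ or in $\R$.
Saut \cite{Saut} showed that each $u_0$ in the real Sobolev space $H^2_r$
gives rise to a unique solution $u\in C(\R,H^2_r)$. Such a solution belongs
to $C^1(\R,L^2)$. Integration by parts shows that its $L^2$ norm is constant,
and so is its mean on the torus.

G\'erard \cite{G} discovered a formula for $u(t)$ in terms of $u_0$; see
\cite{GGM} for a survey of its applications. The purpose of this note is to
give a simpler proof of it.

\subsection{The Lax operator}
We write $\la f|g\ra=\int f\overline g$ and $\|f\|^2=\la f|f\ra$. Integrals
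on $\T$ are taken against $dx/2\pi$, and in both geometries
$\hat f(\xi)=\int\e^{-ix\xi}f$. Let $\Pi$ be the orthogonal projector onto
the Hardy space $L^2_+$ of functions with spectrum in $[0,\infty)$.

Through their holomorphic extensions, the elements of $L^2_+(\R)$ are the
holomorphic functions on $\C_+=\{\Im z>0\}$ whose $L^2$ norms on horizontal
lines are bounded. The same holds for $L^2_+(\T)$, with $2\pi$--periodic
functions. In that case one may also use the variable $\zeta=\e^{iz}$ in the
unit disc $\D$.

For $b\in L^\infty$, set $T_bf=\Pi(bf)$. The Lax operator of the initial
datum is
$$L_{u_0}=D-T_{u_0}\ ,$$
which is selfadjoint on $L^2_+$ with domain $H^1_+=H^1\cap L^2_+$.

\subsection{The explicit formula on the torus}
Let $S$ be multiplication by $\e^{ix}$ on $L^2_+(\T)$.

\begin{theorem}[G\'erard \cite{G}]\label{torus}
If $u\in C(\R,H^2_r(\T))$ solves \eqref{BO} and $u(0)=u_0$, then
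$u(t)=\Pi u(t)+\overline{\Pi u(t)}-\la u_0|1\ra$ and, for all $t\in\R$ and
$\zeta\in\D$,
$$\Pi u(t,\zeta)=\big\la(\Id-\zeta\,\e^{it}\e^{2itL_{u_0}}S^*)^{-1}\Pi u_0
\,\big|\,1\big\ra\ .$$
\end{theorem}

\subsection{The explicit formula on the line}
Let $G$ be the operator on $L^2_+(\R)$ which acts on $\hat f$ as
$i\partial_\xi$, on the open half--line $(0,\infty)$. The operator
$G-2tL_{u_0}=G-2tD+2tT_{u_0}$ is given its maximal domain, as in \cite{G}:
\begin{equation}\label{dom}
\begin{aligned}
\Dom(G-2tL_{u_0})
&=\{f\in L^2_+:(i\partial_\xi-2t\xi)\hat f\in L^2(0,\infty)\}\\
&=\{f\in L^2_+:\e^{it\xi^2}\hat f\in H^1(0,\infty)\}\ .
\end{aligned}
\end{equation}
We put $I_+(f)=\hat f(0^+)$ whenever this limit exists, which is the case on
the domain \eqref{dom}.

\begin{theorem}[G\'erard \cite{G}]\label{line}
If $u\in C(\R,H^2_r(\R))$ solves \eqref{BO} and $u(0)=u_0$, then
$u(t)=\Pi u(t)+\overline{\Pi u(t)}$ and, for all $t\in\R$ and $z\in\C_+$,
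$$\Pi u(t,z)=\frac1{2i\pi}I_+\big[(G-2tL_{u_0}-z\Id)^{-1}\Pi u_0\big]\ .$$
\end{theorem}

In both theorems the first assertion only expresses that $u$ is real and,
on $\T$, that its mean is constant. We prove the second.

\subsection{Earlier proofs and organization of the paper}
The proof in \cite{G} follows the method of G\'erard and Grellier \cite{GG}.
It starts from the Lax equation $\partial_tL_u=[B_u,L_u]$, which goes back to
\cite{N,BK}. It then builds the unitary propagator of $B_{u(t)}$, expresses
the commutator of $B_u$ with $S^*$ or $G$ by means of $L_u^2$, and follows
each object in the formula along the propagator. G\'erard and He \cite{GH}
extend this scheme to the hierarchy. Killip, Laurens and Vi\c san \cite{KLV}
use instead of $B_u$ an unbounded operator $P$ with the convenient properties
$\partial_t\Pi u=P\Pi u$ and $P1=0$; see also \cite[Section 4]{BKV}. All these
proofs rest on a Lax equation along the solution.

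Here we start from the right hand side of the formula and differentiate it
in time. The commutator of $L_{u_0}$ with $S^*$ or $G$ shows that it solves
the projection of \eqref{BO} on the Hardy space, except that
$\Pi(|\Pi u|^2)$ is replaced by another function. This function obeys two
elementary inequalities, and they are enough for the usual $L^2$ uniqueness
estimate to work. The estimate is given in Section \ref{unique}, for both
geometries at once. Sections \ref{proof:torus} and \ref{proof:line} check its
hypotheses, and Section \ref{final} contains some comments.

The two ingredients are known separately. The commutator identities appear in
\cite{GK,Sun,G}, and the dissipativity of $G-2tL_{u_0}$ in \cite{G}; we
reprove what we need. The estimate is an instance of the relative energy
method of Dafermos \cite{Da} and DiPerna \cite{Di}, with a nonnegative defect
as in Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS}. Reading off an
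equation of motion from a rank one commutator is also the idea of the
projection method for the Calogero--Moser system \cite{OP}.

\section{A uniqueness criterion}\label{unique}
From now on, $w:=\Pi u_0$.

\begin{proposition}\label{criterion}
Let $u\in C(\R,H^2_r)$ solve \eqref{BO} with $u(0)=u_0$. Let $v(t,z)$ and
$h(t,z)$ be continuous on $\R\times\C_+$ and holomorphic in $z$, with $v$
differentiable in $t$. On the torus, assume also that $v$ and $h$ are
$2\pi$--periodic in $z$, and that $u_0$ and $v(t,\cdot+iy)$ have mean zero.
Suppose that
\begin{gather}
\partial_tv=\partial_z(-i\partial_zv-v^2-2h)\ ,\qquad v(0,\cdot)=w\ ,
\label{H1}\\
|v|^2\le2\Re h\ ,\qquad\int2\Re h(t,\cdot+iy)\le\|w\|^2\quad(t\in\R,\ y>0)\ .
\label{H2}
\end{gather}
Then $v(t,\cdot)=\Pi u(t)$ for all $t\in\R$.
\end{proposition}

\begin{proof}
By \eqref{H2}, $v(t,\cdot)\in L^2_+$. Fix $y>0$ and consider, on the line
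$z=x+iy$, the real functions
$$U:=2\Re v\ ,\qquad Q:=2\Re(v^2+2h)\ .$$
There we have $\Pi U=v$, $|D|U=2\Re(Dv)$ and $\int v^2=0$. Since
$2\|w\|^2=\|u_0\|^2$, the hypotheses become
$$\partial_tU=\partial_x(|D|U-Q)\ ,\qquad U^2\le Q\ ,\qquad
\int Q\le\|u_0\|^2\ .$$
For a test function $\varphi$, of class $C^1$ in $t$, smooth and compactly
supported in $x$, it follows that
$$\Big[\int U\varphi\Big]_0^t=\int_0^t\!\!\int
\big(U(\partial_t\varphi-|D|\partial_x\varphi)+Q\,\partial_x\varphi\big)\,ds\ .$$
As $U$ is bounded in $L^2$ and $Q$ in $L^1$, this extends by density to
$\varphi\in C(\R,H^2)\cap C^1(\R,L^2)$. Take $\varphi=u$. By \eqref{BO} and
$\int u^2\partial_xu=0$,
\begin{equation}\label{rel}
\Big[\int Uu\Big]_0^t=\int_0^t\!\!\int(Q-2Uu+u^2)\,\partial_xu\ ds\ .
\end{equation}
Set $E(t):=2\|u_0\|^2-2\int U(t)u(t)$. We have $Q-2Uu+u^2\ge(U-u)^2\ge0$ and,
because $\|u(t)\|=\|u_0\|$, also $\int(Q-2Uu+u^2)\le E$. Hence \eqref{rel} and
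Gronwall's lemma give
$$\|U(t)-u(t)\|^2\le E(t)\le
E(0)\exp\Big|\,2\int_0^t\|\partial_xu(s)\|_{L^\infty}\,ds\,\Big|\ .$$
Now $U(0)=\e^{-y|D|}u_0$, so $E(0)\to0$ as $y\to0$. Therefore
$v(t,\cdot+iy)=\Pi U(t)$ tends to $\Pi u(t)$ in $L^2$, which is the claim.
\end{proof}

\section{Proof of the explicit formula on the torus}\label{proof:torus}
Write $L:=L_{u_0}$, $\ell(f):=\la f|1\ra$ and $M=M(t):=\e^{it(2L+1)}S^*$.
The contraction $M$ preserves $H^1_+$, and $\partial_tMf=i(2L+1)Mf$ for
$f\in H^1_+$. We need the following identities, whose proof ends the section.

\begin{lemma}\label{lem:torus}
For $f\in H^1_+$,
$$MLf=(L+1)Mf-\ell(f)Mw\ ,\qquad\ell(Lf)=-\la f|w\ra\ .$$
\end{lemma}

Define, for $k\ge0$,
$$a_k(t):=\ell(M^kw)\ ,\qquad c_k(t):=\la M^kw|w\ra\ .$$
Theorem \ref{torus} states that $\hat u(t,k)=a_k(t)$. For $k=0$, this is the
conservation of the mean $m=\la u_0|1\ra$. Replacing $u$ by the solution
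$u(t,x+2mt)-m$ changes $L$ into $L+m$ and $w$ into $w-m$. Since $M1=0$, it
multiplies both $\hat u(t,k)$ and $a_k(t)$ by $\e^{2ikmt}$ for $k\ge1$. So we
may assume $a_0=m=0$.

We apply Proposition \ref{criterion} to
$$v:=\sum_{k\ge1}a_k\e^{ikz}\ ,\qquad
h:=\frac{\|w\|^2}2+\sum_{k\ge1}c_k\e^{ikz}\ .$$
The coefficients are bounded and continuous in $t$, and $v(0,\cdot)=w$
because $M(0)=S^*$.

\smallskip\noindent\emph{The equation.}
By induction on $j$, Lemma \ref{lem:torus} gives
$$M^jLf=(L+j)M^jf-\sum_{p=1}^j\ell(M^{j-p}f)\,M^pw\ .$$
Choose $f=M^{k-j}w$ and apply $\ell$. The product rule then yields
\begin{align*}
\dot a_k&=i\sum_{j=0}^{k-1}\ell\big(M^j(2L+1)M^{k-j}w\big)\\
&=i\sum_{j=0}^{k-1}\Big((2j+1)a_k-2c_k-2\sum_{p=1}^ja_pa_{k-p}\Big)
=ik\Big(ka_k-2c_k-\sum_{p=1}^{k-1}a_pa_{k-p}\Big)\ .
\end{align*}
In the last step, $a_pa_{k-p}$ comes with the weight $2(k-p)$, which may be
replaced by $k$ in view of the symmetry $p\leftrightarrow k-p$. In particular
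$\dot a_k=O(k^2)$, so $v$ can be differentiated term by term, and we obtain
\eqref{H1}.

\smallskip\noindent\emph{The inequalities.}
Let $f:=(\Id-\e^{iz}M)^{-1}w$. Then $v=\ell(f)$, $h=\la f|w\ra-\frac12\|w\|^2$
and $f-w=\e^{iz}Mf$. Thus
$$2\Re h=\|f\|^2-\|f-w\|^2\ge\|f\|^2-\|S^*f\|^2=|v|^2\ .$$
The mean of $2\Re h$ is $\|w\|^2$ by definition. This proves \eqref{H2}, and
Theorem \ref{torus} follows.\qed

\begin{proof}[Proof of Lemma \ref{lem:torus}]
From $f=SS^*f+\ell(f)$ and $S^*T_{u_0}S=T_{u_0}$ we get
$S^*T_{u_0}f=T_{u_0}S^*f+\ell(f)S^*w$. Subtract this from $S^*Df=(D+1)S^*f$
and apply $\e^{it(2L+1)}$ to obtain the first identity. The second holds
because $L1=-w$.
\end{proof}

\section{Proof of the explicit formula on the line}\label{proof:line}
Write $L:=L_{u_0}$, $X_t:=G-2tL$, $\ell:=\frac1{2i\pi}I_+$ and $y:=\Im z>0$.
We first recall why the resolvent exists. For $f\in\Dom(X_t)$, integrating
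the derivative of $|\e^{it\xi^2}\hat f|^2$ over $(0,\infty)$ gives
\begin{equation}\label{diss}
\Im\la f|(X_t-z)f\ra=\pi|\ell(f)|^2+y\|f\|^2\ .
\end{equation}
The equation $(G-2tD-z)f=g$ has the unique solution
\begin{equation}\label{free}
\hat f(\xi)=i\int_\xi^\infty\e^{iz(\eta-\xi)+it(\eta^2-\xi^2)}\hat g(\eta)
\,d\eta\ ,
\end{equation}
and $y\|f\|\le\|g\|$. So $R=R_t(z):=(X_t-z)^{-1}$ exists for large $y$, by a
Neumann series. Wherever it exists, \eqref{diss} implies
\begin{equation}\label{bounds}
y\|Rg\|\le\|g\|\ ,\qquad\pi y\,|\ell(Rg)|^2\le\|g\|^2\ .
\end{equation}
The first bound shows that it exists on all of $\C_+$, by connectedness.
The counterpart of Lemma \ref{lem:torus} is the next statement, which is also
proved at the end of its section.

\begin{lemma}\label{lem:line}
If $g\in H^1_+$ and $f=Rg$, then $f\in H^1_+$ and
$$Lf=RLg+iRf+\ell(f)Rw\ ,\qquad\ell(Lf)=-\frac1{2i\pi}\la f|w\ra\ .$$
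\end{lemma}

We apply Proposition \ref{criterion} to
$$v:=\ell(Rw)\ ,\qquad h:=\frac1{2i\pi}\la Rw|w\ra\ .$$
By \eqref{free} and Fourier inversion, $v(0,\cdot)=w$. By \eqref{bounds} and
the resolvent identity, $v$ and $h$ are locally bounded and holomorphic in
$z$, with
$$\partial_zv=\ell(R^2w)\ ,\qquad\partial_z^2v=2\ell(R^3w)\ ,\qquad
\partial_zh=\frac1{2i\pi}\la R^2w|w\ra\ .$$

\smallskip\noindent\emph{The equation.}
By \eqref{dom}, the space $H^1_+\cap\Dom(X_t)$ does not depend on $t$. For
$g\in H^1_+$ it contains $R_tg$, so
$$R_sg-R_tg=2(s-t)R_sLR_tg\ .$$
Together with \eqref{bounds}, this shows that $R_sg$ and $\ell(R_sg)$ are
continuous in $s$, first for $g\in H^1_+$ and then, by density, for all
$g\in L^2_+$. Hence $v$ and $h$ are continuous on $\R\times\C_+$, and
$\partial_tv=2\ell(RLRw)$. Now use Lemma \ref{lem:line} with $g=Rw$:
$$LR^2w=RLRw+iR^3w+\ell(R^2w)Rw\ .$$
Applying $\ell$, we find
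$$-\partial_zh=\tfrac12\partial_tv+\tfrac i2\partial_z^2v+v\,\partial_zv\ ,$$
which is \eqref{H1}.

\smallskip\noindent\emph{The inequalities.}
Fix $t$ and put $p:=2\Re h=\frac1\pi\Im\la Rw|w\ra$. By \eqref{diss} and
\eqref{bounds},
$$|v|^2\le p\le\frac{\|w\|^2}{\pi y}\ .$$
So $p$ is a bounded harmonic function above each horizontal line, and the
Poisson formula gives, for $Y>0$,
$$\int_\R\frac{Y^2}{x^2+Y^2}\,p(x+iy)\,dx=\pi Y\,p(iy+iY)\le\|w\|^2\ .$$
Letting $Y\to\infty$ proves \eqref{H2}, and Theorem \ref{line} follows.\qed

\begin{proof}[Proof of Lemma \ref{lem:line}]
The translation $\tau_af=f(\cdot+a)$ preserves $\Dom(X_t)$, and
$$[X_t,\tau_a]=(-a+2tT_{u_0-\tau_au_0})\tau_a$$
has norm $O(|a|)$, because $u_0$ is Lipschitz. Therefore
$$\tau_af-f=R\big(\tau_ag-g+[X_t,\tau_a]f\big)$$
is $O(|a|)$ in $L^2$. This means that $f\in H^1_+$, and then $f\in\Dom(G)$.

The jump of $\hat f$ at the origin shows that $xf=Gf-\ell(f)$. Multiply by
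$u_0$, take the Fourier transform and restrict to $\xi>0$. This gives the
first of the identities
$$GT_{u_0}f=T_{u_0}Gf-\ell(f)w\ ,\qquad GDf=DGf+if\ .$$
The second is the Leibniz rule, with $G=i\partial_\xi$ and $D=\xi$ acting on
distributions on $(0,\infty)$. In this sense,
$$(G-2tL-z)Lf=L(G-2tL-z)f+if+\ell(f)w=Lg+if+\ell(f)w\ ,$$
where $T_{u_0}$ is only applied to functions in $L^2$. The right hand side is
in $L^2$. So $Lf\in\Dom(X_t)$ by \eqref{dom}, and applying $R$ gives the
first formula of the lemma.

Finally, $\xi\hat f(\xi)$ vanishes at $0^+$ and $u_0f\in L^1$. Hence
$I_+(Lf)=-\int u_0f=-\la f|w\ra$.
\end{proof}

\section{Final remarks}\label{final}
The solution $u(t)$ appears only in Proposition \ref{criterion}, where it
serves as a test function. The second operator of the Lax pair, its
propagator, the square of the Lax operator and the approximation of the
constant $1$ in $L^2_+(\R)$ have all disappeared. No smoothing of the data is
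needed, and no property of the flow is used beyond the conservation of the
$L^2$ norm and of the mean.

A verification of the formula might seem to require the equality
$2\Re h=|v|^2$ on the boundary. This says that the formula loses no $L^2$
mass, which is the question addressed by the stability principle of G\'erard
and Lenzmann \cite[Theorem 8.1]{GL}. Proposition \ref{criterion} asks only for
the inequality, and that comes for free from the fact that $M$ is a
contraction, or that $X_t$ is dissipative.

The extensions to rougher data indicated in \cite{G} are obtained from
Theorems \ref{torus} and \ref{line} by continuity of the flow, so they do not
depend on the proof chosen for these theorems. We have not treated the higher
flows of \cite{KLV,GH}.

\begin{thebibliography}{99}
\bibitem{BKV} R. Badreddine, R. Killip, M. Vi\c san, \emph{Asymptotic stability
of Benjamin--Ono multisolitons in $L^2(\R)$}, arXiv:2606.12951.
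\bibitem{B} T. B. Benjamin, \emph{Internal waves of permanent form in fluids of
great depth}, J. Fluid Mech. 29 (1967).
\bibitem{BK} T. L. Bock, M. D. Kruskal, \emph{A two-parameter Miura
transformation of the Benjamin--Ono equation}, Phys. Lett. A 74 (1979).
\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi Jr.,
\emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys.
305 (2011), 351--361.
\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and
stability}, Arch. Rational Mech. Anal. 70 (1979).
\bibitem{Di} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic
conservation laws}, Indiana Univ. Math. J. 28 (1979).
\bibitem{GGM} L. Gassot, P. G\'erard, P. D. Miller, \emph{An explicit formula
for the solution of the Benjamin--Ono equation and its applications},
arXiv:2610.00770.
\bibitem{G} P. G\'erard, \emph{An explicit formula for the Benjamin--Ono
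equation}, Tunisian J. Math. 5 (2023), 593--603; arXiv:2212.03139.
\bibitem{GG} P. G\'erard, S. Grellier, \emph{An explicit formula for the cubic
Szeg\H o equation}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{GH} P. G\'erard, J. He, \emph{An explicit formula for the
Benjamin--Ono hierarchy with applications to traveling waves and
zero-dispersion limits}, arXiv:2604.20464.
\bibitem{GK} P. G\'erard, T. Kappeler, \emph{On the integrability of the
Benjamin--Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021),
1685--1747.
\bibitem{GL} P. G\'erard, E. Lenzmann, \emph{The half-wave maps equation on
$\T$: global well-posedness in $H^{1/2}$ and almost periodicity},
arXiv:2602.20895.
\bibitem{KLV} R. Killip, T. Laurens, M. Vi\c san, \emph{Sharp well-posedness
for the Benjamin--Ono equation}, Invent. Math. 236 (2024); arXiv:2304.00124.
\bibitem{N} A. Nakamura, \emph{B\"acklund transform and conservation laws of
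the Benjamin--Ono equation}, J. Phys. Soc. Japan 47 (1979).
\bibitem{OP} M. A. Olshanetsky, A. M. Perelomov, \emph{Explicit solution of the
Calogero model in the classical case and geodesic flows on symmetric spaces of
zero curvature}, Lett. Nuovo Cimento 16 (1976).
\bibitem{O} H. Ono, \emph{Algebraic solitary waves in stratified fluids},
J. Phys. Soc. Japan 39 (1975).
\bibitem{Saut} J.-C. Saut, \emph{Sur quelques g\'en\'eralisations de
l'\'equation de Korteweg--de Vries}, J. Math. Pures Appl. 58 (1979).
\bibitem{Sun} R. Sun, \emph{Complete integrability of the Benjamin--Ono
equation on the multi-soliton manifolds}, Comm. Math. Phys. 383 (2021);
arXiv:2004.10007.
\end{thebibliography}
\end{document}
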